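\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\T}{\mathbb{T}}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\ta}{\theta}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ph}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Kneadings and non-degenerate laminations]
{Kneading sequences and non-degenerate quadratic laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Blokh, Childers, Mayer
and Oversteegen which determines the diameters whose endpoints can be
identified by a non-degenerate quadratic lamination.
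\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A connected and locally connected quadratic Julia set is a quotient of the
circle $\T=\mathbb R/\mathbb Z$, and the dynamics on it is a factor of the
doubling map $\si(x)=2x$. Thurston's laminations \cite{Thu} describe such
quotients with no reference to a polynomial. We view $\T$ as the boundary of
the unit disk, orient arcs counterclockwise, and write $x'=x+\frac12$.

\begin{dfn}
A \emph{non-degenerate lamination} is a closed equivalence relation on $\T$
whose classes are nowhere dense and have pairwise disjoint convex hulls. The
relation with only one class is the \emph{degenerate lamination}. A
lamination is \emph{invariant} if $\si$ maps each class onto a class. It is
\emph{compatible} with the \emph{critical diameter}
$\ell=\ell_\ta=\{\ta,\ta'\}$ if it identifies $\ta$ with $\ta'$.
\end{dfn}

We always take $0\le\ta<\frac12$ and put $v=\si(\ta)$. Call $\ell$
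\emph{periodic of period $n$} if $v$ is periodic of least period $n$.

Blokh, Childers, Mayer and Oversteegen \cite{BCMO} found all critical
diameters which are compatible with a non-degenerate invariant lamination.
The exceptions are the periodic diameters which \emph{generate laminational
snowflakes}. This means that after finitely many rotational renormalizations
the orbit of $v$ lies in the semicircle $[\ta,\ta']$; the full definition is
recalled in Section~\ref{renorm}. We reach their criterion through a
condition on a sequence of symbols.

\begin{dfn}
The \emph{kneading sequence} $\nu=\nu_0\nu_1\dots$ of $\ell$ has $\nu_j=0$,
$1$ or $*$ according as $\si^j(\ta)$ belongs to $(\ta,\ta')$, $(\ta',\ta)$ or
$\ell$. If $\ell$ is not periodic, then $\nu_0$ is the only star. If $\ell$
has period $n$, then $\nu$ is $n$-periodic, with stars exactly at the
multiples of $n$.

A \emph{chain from $q$ to $n$} is a sequence of positive integers
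$q=k_0<\dots<k_m=n$, $m\ge0$, each dividing the next. Its \emph{layers} are
the sets $\{j: k_i\mid j,\ k_{i+1}\nmid j\}$, $0\le i<m$. If $\ell$ has
period $n$, we call $\nu$ \emph{layered} if it is constant on each layer of
some chain from $1$ to $n$.
\end{dfn}

For example, $v=\frac25$ gives the layered sequence $(*010)^\infty$, with
chain $1,2,4$, while $v=\frac15$ gives $(*001)^\infty$, which is not layered.

\begin{main}
For a critical diameter $\ell$ the following are equivalent.
\begin{enumerate}
\item No non-degenerate invariant lamination is compatible with $\ell$.
\item The diameter $\ell$ is periodic and its kneading sequence is layered.
\item The diameter $\ell$ is periodic and generates a laminational snowflake.
\end{enumerate}
\end{main}

The equivalence of (1) and (3) is the main result of \cite{BCMO} (see
Theorems 4.4, 6.2, 6.4, 6.6 and 6.7 there), and we know of no other proof of
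it. That proof studies continua and gaps in geometric laminations, uses the
absence of wandering continua and the extension of induced maps to the
sphere, and develops renormalization of dendrite maps and traveling
horseshoes. None of this is needed below. We prove non-degeneracy by
exhibiting a single non-constant continuous map, and degeneracy by a
contraction estimate. Renormalization appears only in the translation of (2)
into (3). Besides general topology, we use the existence of invariant
measures and one fact from \cite{BS}, which is needed to state (3).

The symbolic tools come from earlier work. Bandt and Keller
\cite{BK,Ke94,Ke00} studied the relations defined by pullbacks of a diameter
and by itineraries, including those for non-periodic angles with periodic
kneading. Kiwi \cite{Kiw} treated aperiodic kneadings in all degrees. The
quotient of the shift in Lemma~\ref{glue} is Penrose's gluing space \cite{Pen}
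when $\nu$ is not periodic, and the hypothesis of that lemma is a form of
Baldwin's acceptability \cite{Bal}. The observation used in
Theorem~\ref{notlayered}, that a periodic kneading sequence which matches a
proper shift of itself is a bifurcation from a lower period, can be found in
\cite[Section 2]{HS}. In the language of \cite{Sch}, layered sequences are
those whose internal address is a chain, and Lemma~\ref{dict} is the familiar
effect of Douady's tuning \cite{Dou} on kneadings. We prove what we need of
these ideas; our contribution is the short route from them to the full
criterion.

In Section~\ref{finest} we construct the finest invariant lamination
compatible with $\ell$ and give a test for its non-degeneracy.
Sections~\ref{nonper} and~\ref{per} treat non-periodic and periodic
diameters, and together prove that (1) and (2) are equivalent.
Section~\ref{renorm} proves that (2) and (3) are equivalent.

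\section{The Finest Compatible Lamination}\label{finest}

\subsection{Precritical Leaves}
Put $H_0=[\ta,\ta')$ and $H_1=[\ta',\ta)$. For $a=0,1$ the map
$\si:H_a\to\T$ is a bijection which preserves cyclic order. Its inverse $g_a$
is continuous except at $v$, where it jumps between the two points of $\ell$.
For a binary word $u=a_1\dots a_r$ of length $|u|=r\ge0$, let
$g_u=g_{a_1}\circ\dots\circ g_{a_r}$. The pairs $g_u(\ell)$ are the
\emph{precritical leaves}. We identify a pair of points with the chord
joining them. Two chords \emph{cross} if their endpoints are distinct and
alternate on $\T$.

The \emph{itinerary} of $x\in\T$ is the sequence $\iota(x)=s_0s_1\dots$ with
$\si^j(x)\in H_{s_j}$. It is a point of the compact space $\Si$ of binary
sequences. Since $\iota(g_u(x))=u\,\iota(x)$, the set $\iota(\T)$ is dense
in $\Si$.

\begin{lem}\label{nocross}
A precritical leaf is crossed neither by a precritical leaf nor by a chord
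whose endpoints have the same itinerary.
\end{lem}

\begin{proof}
A chord of either kind, other than $\ell$, lies in $H_0$ or in $H_1$, and its
image is of the same kind. So no such chord crosses $\ell$. If one crosses
$g_{au}(\ell)\subset H_a$, then it lies in $H_a$, and its image crosses
$g_u(\ell)$. The lemma follows by induction on the length of the word.
\end{proof}

From now on $\sim$ is the intersection of all closed equivalence relations on
$\T$ which identify the endpoints of every precritical leaf. Let
$\pi:\T\to J=\T/{\sim}$ be the quotient map; the space $J$ is compact and
metrizable. Call a continuous map from $\T$ to a Hausdorff space
\emph{collapsing} if it identifies the endpoints of every precritical leaf.
By the definition of $\sim$, \emph{a collapsing map is constant on
$\sim$-classes}.

\begin{prop}\label{min}
The relation $\sim$ is an invariant lamination, possibly degenerate, and it
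is contained in every invariant lamination compatible with $\ell$. For every
word $u$ there is a continuous map $G_u:J\to J$ with
$G_u\circ\pi=\pi\circ g_u$.
\end{prop}

\begin{proof}
\emph{Invariance.} The map $\pi\circ g_a$ is continuous because
$\pi(\ta)=\pi(\ta')$. Both it and $\pi\circ\si$ are collapsing, so $g_a$ and
$\si$ preserve $\sim$. This gives the maps $G_a$, and hence $G_u$. If
$x\in H_a$ and $y\sim\si(x)$, then $g_a(y)\sim x$. Thus $\si$ maps each class
onto a class. If a class contains an arc, then one of its iterated images is
$\T$, and $\sim$ is degenerate.

\emph{Convex hulls.} Let $x\sim y$ be distinct, and assume that
\begin{equation}\label{hyp}
\text{every precritical leaf crossing $\{x,y\}$ lies in the class of $x$.}
\end{equation}
Then the map equal to $\pi$ on $[x,y]$ and to $\pi(x)$ on $[y,x]$ is
collapsing. Hence \emph{every} chord with equivalent endpoints which crosses
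$\{x,y\}$ lies in the class of $x$. By Lemma~\ref{nocross}, \eqref{hyp} holds
vacuously when $\{x,y\}$ is a precritical leaf. The conclusion for these
leaves says precisely that \eqref{hyp} holds for all $x\sim y$. So chords of
distinct classes never cross, and the classes have disjoint convex hulls.

\emph{Minimality.} Let $\approx$ be an invariant lamination compatible with
$\ell$, and let $x\approx y$. Suppose that $g_a(x)\not\approx g_a(y)$. The
class of $g_a(x)$ contains a preimage of $y$, which must be $g_{1-a}(y)$. Its
convex hull therefore meets the chord $\ell$, and $g_a(x)\approx\ta$. By
symmetry $g_a(y)\approx\ta$, a contradiction. So $g_0$ and $g_1$ preserve
$\approx$, and $\approx$ identifies the endpoints of all precritical leaves.
\end{proof}

Thus condition (1) of the Main Theorem says that $J$ is a point. To refute it
we only need one non-constant collapsing map.

\begin{rem}
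Every $x\in\ol{H_a}$ is equivalent to $g_a(\si(x))$. By induction, $\sim$
identifies the endpoints of every pullback of $\ell$ whose orbit does not
cross $\ell$, and hence of every limit of such pullbacks. So $\sim$ is also
the finest lamination compatible with Thurston's geometric pullback
lamination, which is the relation studied in \cite{BCMO}.
\end{rem}

\subsection{Gluing Itineraries}
The map $\iota$ is discontinuous, but often becomes continuous after a few
identifications in $\Si$. For $P\subset\Si$ and a word $w$, write
$wP=\{ws:s\in P\}$.

\begin{lem}\label{glue}
Let $Q$ be a set of non-negative integers which contains every $j$ with
$\nu_j=*$ and does not contain $1$. Put
\[
P=\{s\in\Si: s_j=\nu_j\text{ for all }j\notin Q\}.
\]
Suppose that $wP\subset P$ whenever $wP$ meets $P$. Then $\sim$ is
non-degenerate.
\end{lem}

\begin{proof}
Write $s\approx t$ if $s=t$ or $s,t\in uP$ for some word $u$. By hypothesis
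any two sets $uP$ are nested or disjoint, so $\approx$ is an equivalence
relation. It is closed, because the sets $uP$ are closed and their diameters
tend to $0$ as $|u|\to\infty$. Let $\rho$ be the quotient map onto the
Hausdorff space $\Si/{\approx}$. All sequences in $uP$ agree at position
$|u|+1$, so $0^\infty\not\approx1^\infty$. As $\iota(\T)$ is dense,
$f=\rho\circ\iota$ is not constant. Both points of $g_u(\ell)$ have
itineraries in $uP$, so $f$ identifies them.

It remains to show that $f$ is continuous. By compactness it suffices to
check that $x_i\to x$ and $\iota(x_i)\to s$ imply $s\approx\iota(x)$. These
two sequences agree at every position $j$ with $\si^j(x)\notin\ell$. If the
orbit of $x$ misses $\ell$, they are equal. If it first meets $\ell$ at time
$r$, both lie in $uP$, where $u$ is their common initial word of length $r$.
\end{proof}

\section{Non-periodic Critical Diameters}\label{nonper}

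\begin{thm}\label{thnonper}
If $\ell$ is not periodic, then $\sim$ is non-degenerate.
\end{thm}

\begin{proof}
{\bf Case 1.} \emph{The sequence $\iota(v)$ is not periodic.} Take $Q=\{0\}$,
so that $P=\{0\,\iota(v),1\,\iota(v)\}$. If $wP$ met $P$ for a non-empty word
$w$, then $\iota(v)$ would be $|w|$-periodic. So Lemma~\ref{glue} applies.

{\bf Case 2.} \emph{The sequence $\iota(v)$ is $p$-periodic.} Let $K$ be the
set of points with itinerary $\iota(v)$. The map $\tau=\si^p$ sends $K$ into
itself, and on $K$ it is injective and preserves cyclic order.

We claim that $\ol K$ contains no periodic point. Suppose that $z$ is one.
Its orbit misses $\ell$, since $v$ is not periodic. So $\iota$ is continuous
at $z$, and $z\in K$. Replacing $p$ by a multiple, assume that $\tau(z)=z$.
Then $\tau$ is increasing on $K\setminus\{z\}$ for the order of the interval
$\T\setminus\{z\}$, and the sequence $\tau^j(v)$ is strictly monotone. The
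distances between its consecutive terms are therefore positive and tend
to $0$. This is impossible, since $\tau$ multiplies small distances by $2^p$.

By the Krylov--Bogolyubov theorem, $\tau:\ol K\to\ol K$ has an invariant
probability measure $\mu$. It has no atoms, since there are no periodic
points. Hence $f(x)=\mu([0,x])\bmod1$ is a continuous map of $\T$ onto $\T$.
By Lemma~\ref{nocross}, one of the two open arcs bounded by a precritical
leaf misses $K$, and so has measure $0$. Thus $f$ is collapsing.
\end{proof}

\section{Periodic Critical Diameters}\label{per}

In the rest of the paper $\ell$ is periodic of period $n$.

\begin{thm}\label{notlayered}
If $\nu$ is not layered, then $\sim$ is non-degenerate.
\end{thm}

\begin{proof}
Let $q$ be the least divisor of $n$ such that
\begin{enumerate}
\item[(a)] for $q\nmid j$, the symbol $\nu_j$ depends only on $j\bmod q$;
\item[(b)] $\nu$ is constant on each layer of some chain from $q$ to $n$.
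\end{enumerate}
It exists because $n$ has these properties, and $q>1$ because $\nu$ is not
layered. We apply Lemma~\ref{glue} to the set $Q$ of multiples of $q$.
Suppose that $wP$ meets $P$, and put $d=|w|$. If $q\mid d$, then
$wP\subset P$ by (a), as required.

Suppose that $q\nmid d$, and let $e=\gcd(d,q)<q$. Since $wP$ meets $P$, we
have $\nu_j=\nu_{j+d}$ whenever $j,j+d\notin Q$. By (a) we may regard $\nu$
as a function on the non-zero residues modulo $q$. The cycles of
$j\mapsto j+d$ on $\mathbb Z/q\mathbb Z$ are the residue classes modulo $e$,
and a cycle stays connected when one vertex is removed. Hence, for
$j\notin Q$, the symbol $\nu_j$ depends only on $j\bmod e$. So $e$ satisfies
(a), and it satisfies (b) with the chain $e,q,\dots,n$. This contradicts the
choice of $q$.
\end{proof}

\begin{thm}\label{layered}
If $\nu$ is layered, then $\sim$ is degenerate.
\end{thm}

\begin{proof}
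Fix a metric on $J$, and let $\omega$ be a modulus of continuity of $\pi$.
The map $g_u$ can be discontinuous at $x$ only if $g_w(x)=v$ for some word
$w$, and then $x$ is in the orbit of $v$. This orbit cuts $\T$ into $n$ open
arcs, and $g_u$ maps each of them onto an arc of length at most $2^{-|u|}$.
Since $\pi\circ g_u=G_u\circ\pi$ is continuous on all of $\T$,
\begin{equation}\label{shrink}
\diam G_u(J)\le n\,\omega(2^{-|u|})\to0\qquad\text{as }|u|\to\infty.
\end{equation}

Let $\nu$ be constant on the layers of $1=k_0<\dots<k_m=n$, and put
$c=\pi(v)$. We show for $k=k_m,\dots,k_0$ in turn that
\begin{equation}\label{fix}
G_{\nu_1\dots\nu_{k-1}a}(c)=c.
\end{equation}
Here the choice of $a\in\{0,1\}$ does not matter, as
$G_0(c)=G_1(c)=\pi(\ta)$. For $k=n$, \eqref{fix} holds because
$\si^n(\ta)\in\ell$ and $g_{\nu_1\dots\nu_{n-1}}(\si^n(\ta))=v$.

Assume \eqref{fix} for $k=k_{i+1}$, and put $q=k_i$ and $w=\nu_1\dots\nu_q$.
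Two integers between $1$ and $k-1$ which are congruent modulo $q$ lie in the
same layer. Hence $w^{k/q}=\nu_1\dots\nu_{k-1}\nu_q$, and $c$ is a periodic
point of $G_w$. Its orbit lies in $G_{w^r}(J)$ for every $r$, so by
\eqref{shrink} it is a single point. Thus $G_w(c)=c$, which is \eqref{fix}
for $k=q$.

For $k=1$ we obtain $G_0(c)=G_1(c)=c$. So the sets $G_u(J)$ with $|u|=r$,
which cover $J$, all contain $c$. Letting $r\to\infty$ in \eqref{shrink}
gives $J=\{c\}$.
\end{proof}

Proposition~\ref{min} and Theorems~\ref{thnonper}, \ref{notlayered}
and~\ref{layered} prove that conditions (1) and (2) of the Main Theorem are
equivalent.

\section{Renormalization of Kneading Sequences}\label{renorm}

\subsection{Snowflakes}
We recall the definitions of \cite[Section 6]{BCMO}. By \cite{BS}, a closed
semicircle contains exactly one minimal set of $\si$, and this set is either
a periodic orbit or a Cantor set containing both ends of the semicircle. As
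$v$ is periodic, the minimal set $A$ in $[\ta,\ta']$ is a periodic orbit. Let
$k$ be its period. The diameter $\ell$ is \emph{basic rotational} if it has
an endpoint in $A$; this includes the case $\ta=0$.

Suppose that $\ell$ is not basic rotational. Then $A\subset(\ta,\ta')$,
$k\ge2$, and the orbit of $\ta$ misses $A$. Since $\si$ preserves the cyclic
order of $A$, the rule $(x,y)\mapsto(\si(x),\si(y))$ permutes the components
of $\T\setminus A$ cyclically. Number them $I_1,\dots,I_k$ along this cycle
so that $I_k=(\al,\be)$ contains $[\ta',\ta]$. For $r<k$ the arc $\ol{I_r}$
lies in $(\ta,\ta')$, so $\si$ maps it homeomorphically onto $\ol{I_{r+1}}$.
The set $D=\si^{-1}(\ol{I_1})$ consists of two disjoint subarcs of
$\ol{I_k}$,
\[
D_0=[\al,\be']\ni\ta'\qquad\text{and}\qquad D_1=[\al',\be]\ni\ta.
\]
In particular $I_k\cap(\ta,\ta')\subset D$. The map $\si^k$ stretches each of
$D_0$, $D_1$ affinely onto $\ol{I_k}$, and fixes $\al$ and $\be$.

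Let $D_\infty$ be the set of points whose $\si^k$-orbits stay in $D$. The
\emph{pruning} $\ph:D_\infty\to[0,1]$ sends $x$ to the binary number
$0.\varepsilon_0\varepsilon_1\dots$, where $\si^{kj}(x)\in D_{\varepsilon_j}$.
It is non-decreasing along $\ol{I_k}$, and two points can have the same image
only if both are eventually mapped into $A$. Modulo $1$ we have
$\ph(\si^k(x))=\si(\ph(x))$ and $\ph(x')=\ph(x)'$.

If $\ta\notin D_\infty$, then $\ell$ is \emph{basic non-rotational}.
Otherwise the critical diameter $\ph(\ell)$ is the \emph{rotational
renormalization} of $\ell$. It has a smaller period by Lemma~\ref{dict}, so
repeated renormalization ends at a diameter of one of the two basic types.
One says that $\ell$ \emph{generates a laminational snowflake} if this
process ends, after zero or more steps, at a basic rotational diameter.

\subsection{Comparison with Layers}

\begin{lem}\label{dict}
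Suppose that $\ell$ is not basic rotational. Then:
\begin{enumerate}
\item[(a)] $\nu_1=\dots=\nu_{k-1}=0$ and $\nu_k=1$;
\item[(b)] $\ta\in D_\infty$ if and only if $\nu_j=0$ whenever $k\nmid j$;
\item[(c)] if $\ta\in D_\infty$, the kneading sequence of $\ph(\ell)$ is
$\nu_0\nu_k\nu_{2k}\dots$ with $0$ and $1$ interchanged; in particular,
$\ph(\ell)$ has period $n/k$.
\end{enumerate}
\end{lem}

\begin{proof}
If $x\in D$ and $1\le r<k$, then $\si^r(x)\in\ol{I_r}\subset(\ta,\ta')$. This
gives the first part of (a) and the ``only if'' part of (b). Within $I_k$,
the map $\si^k$ moves $\ta'$ away from $\al$ and moves $\ta$ away from $\be$.
So their common image lies in $(\ta',\ta)$, and $\nu_k=1$.

Now let $\nu_j=0$ whenever $k\nmid j$. Suppose that $\si^j(\ta)\in I_k$ for
some $j$ with $k\nmid j$. Then $\si^j(\ta)\in I_k\cap(\ta,\ta')\subset D$, so
the next $k-1$ iterates lie in $(\ta,\ta')$, and $\si^{j+k}(\ta)\in I_k$. By
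induction the orbit never returns to $\ell$, although $\ell$ is periodic.
Hence the orbit of $\ta$ visits $I_k$ only at times divisible by $k$. A point
of $I_r$ reaches $I_k$ in $k-r$ steps, so the orbit visits $I_r$ only at
times congruent to $r$. Therefore $\si^{kj+1}(\ta)\in I_1$ for all $j\ge0$,
that is, $\ta\in D_\infty$.

For (c), note that $\ph$ is strictly increasing on the subset of $I_k$ formed
by $\ta$, $\ta'$ and the points $\si^{kj}(\ta)$. So $\si^{kj}(\ta)$ lies in
$(\ta',\ta)$, or in $\ell$, exactly when $\si^j(\ph(\ta))$ lies in
$(\ph(\ta'),\ph(\ta))$, or in $\ph(\ell)$, respectively. Since
$0<\ph(\ta')<\frac12$, the arc $(\ph(\ta'),\ph(\ta))$ carries the symbol $0$.
Finally, $k\mid n$ by (b), because $\nu_n=*$.
\end{proof}

The next theorem completes the proof of the Main Theorem.

\begin{thm}\label{snow}
A periodic critical diameter generates a laminational snowflake if and only
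if its kneading sequence is layered.
\end{thm}

\begin{proof}
We use induction on $n$. If $\ell$ is basic rotational, then the orbit of $v$
is $A$. So $\nu_j=0$ whenever $n\nmid j$, and both conditions hold.

Otherwise Lemma~\ref{dict} applies. If $\nu$ is layered, merge adjacent
layers on which it takes the same value. Then $k_1$ is the least $j\ge1$ with
$\nu_j\ne\nu_1$, so $k_1=k$ by (a). It follows that $\nu$ is layered if and
only if $\nu_j=0$ whenever $k\nmid j$ and the sequence
$\nu_0\nu_k\nu_{2k}\dots$ is layered. By (b), (c) and the inductive
hypothesis, this means that $\ph(\ell)$ is defined and generates a
laminational snowflake, that is, that $\ell$ generates one.
\end{proof}

\end{document}
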